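\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,hyperref}

\title[A short proof of the $W^{2,p}$-estimate]{A short proof of the $W^{2,p}$-estimate for nearly umbilical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Adot}{\mathring{A}}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scal}{\langle}{\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Vol}{Vol}

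\begin{document}

\begin{abstract}
Let $n\ge 2$ and $1<p<\infty$. Gioffr\`e proved that the $L^p$ norm of the traceless second fundamental form $\Adot$ of a closed convex hypersurface in $\R^{n+1}$, when small, controls linearly the $W^{2,p}$-distance from a round sphere. We give a short, direct proof. In the radial parametrization, the component of the normal tangent to $\Sn$ solves an exact linear equation whose right-hand side is conjugate to a multiple of $\Adot$. Hence nothing has to be linearised, and the hypersurface need not be known in advance to be close to a sphere.
\end{abstract}

\maketitle

\section{Introduction}

A point of a hypersurface $\Sigma\subset\R^{n+1}$, $n\ge2$, is umbilical if all the principal curvatures agree there, that is, if the traceless part $\Adot$ of the second fundamental form vanishes. A closed connected hypersurface made of umbilical points is a round sphere. The stability of this classical fact was first studied for convex surfaces; see \cite{Pog} and the account in \cite{Sch}. De Lellis and M\"uller \cite{DM} obtained an optimal $W^{2,2}$-estimate for closed surfaces in $\R^3$. For convex hypersurfaces of any dimension, Perez \cite{Perez} showed that smallness of $\Adot$ in $L^p$ forces Hausdorff closeness to a sphere, and Gioffr\`e \cite{Gio} turned this into a linear $W^{2,p}$-estimate. The purpose of this article is to give a simpler proof of Gioffr\`e's theorem. We write:
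\begin{center}
\begin{tabular}{ll}
$\Vol_n$ & Hausdorff measure of dimension $n$.\\
$\Sn$, $\sigma$ & unit sphere of $\R^{n+1}$ and its metric.\\
$g$, $\nu$ & induced metric and outer unit normal of $\Sigma$.\\
$A$, $H$ & shape operator $d\nu$ (identified with a form via $g$) and its trace.\\
$\Adot$ & the traceless part $A-\frac Hn\Id$.\\
$x\lesssim_\alpha y$ & $x\le Cy$ for a constant $C=C(\alpha)$.
\end{tabular}
\end{center}
As in \cite{Gio}, a smooth closed hypersurface $\Sigma$ is called $\delta$-\emph{admissible} if it is the boundary of a bounded, open, convex set $U$ and\footnote{In \cite{Gio} the area condition is misprinted in the definition; it is used there in this form.}
\[
\Vol_n(\Sigma)=\Vol_n(\Sn),\qquad \norm{\Adot}_{L^p_g(\Sigma)}\le\delta .
\]

\begin{teo}\label{Main}
Let $n\ge2$, $p\in(1,\infty)$ and $\delta>0$. Let $\Sigma=\partial U$ be $\delta$-admissible and let $c\in U$ be the barycentre of $U$. Then the smooth parametrization $\psi\colon\Sn\to\Sigma$ of the form $\psi(x)=c+\rho(x)\,x$, $\rho>0$, satisfies
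\[
\norm{\psi-\id-c}_{W^{2,p}_\sigma(\Sn)}\lesssim_{n,p,\delta}\norm{\Adot}_{L^p_g(\Sigma)} .
\]
\end{teo}

Taking $\delta=1$ gives \cite[Theorem 1.1]{Gio}; our argument never needs $\delta$ to be small. We also recover the estimate for the metric, and an oscillation estimate for $A$ of the kind that is an ingredient of the earlier proofs.

\begin{cor}\label{Cor}
In the setting of Theorem \ref{Main},
\[
\norm{\psi^*g-\sigma}_{W^{1,p}_\sigma(\Sn)}+\norm{A-\Id}_{L^p_g(\Sigma)}\lesssim_{n,p,\delta}\norm{\Adot}_{L^p_g(\Sigma)} .
\]
\end{cor}

The proof in \cite{Gio} estimates the oscillation of $H$ in local charts and patches these estimates together. It then invokes Perez's theorem to make $\Sigma$ a $C^1$-small graph over a sphere, linearises, and finds a centre by a degree argument. De Rosa and Gioffr\`e carried this scheme over to anisotropic energies \cite{DG1} and, for $p>n$ and $A$ bounded in $L^p$, to non-convex hypersurfaces \cite{DG2}. In the isotropic case \cite{DG2} simplifies the last step by centring at the barycentre of $\Sigma$, but it keeps the qualitative closeness and the linearisation.

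Our proof needs none of the four steps of this scheme. It has three parts. First, two integrations by parts show that $\Sigma$ lies between two concentric spheres of controlled radii, which need not be close to each other. Second, if $V$ is the component of $\nu$ tangent to $\Sn$, the traceless part of $\nabla V$ is exactly $\rho\Adot$, read in the parametrization. Third, by a linear estimate on the round sphere, this traceless part controls $V$ up to the gradient of a linear function. The choice of the barycentre takes care of that gradient. Apart from the Poincar\'e inequality, the only analytic tool is the $L^p$-estimate for the Laplacian of $\Sn$.

Several ingredients have precedents. The statement of the first part is, up to the choice of centre, due to Perez (see \cite[Proposition 2.7]{Perez} and \cite[Section 3]{DG1}), as is the bound \eqref{Hq} used in it; we prove both here. The identity of the second part is a divergence form of the formula for $A^i_j$ in \cite[Lemma 3.1]{Gio}, and its analogue for graphs over a hyperplane is in \cite[Lemma 1.3]{Perez}. The third part is an inequality of Korn type (compare \cite{Res}), which we prove by the customary duality argument. Centring at a barycentre is familiar from \cite{Fug} and \cite{DG2}. What we add is the observation that $V$, used as a global unknown in place of $\rho$, makes the problem linear, and that the barycentre of $U$ gives an exact orthogonality relation for $V$.

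\subsection*{Notation}
We shall also use the following symbols.
\begin{center}
\begin{tabular}{ll}
$B_r$ & open Euclidean ball of radius $r$ about the origin.\\
$\nabla$, $\Delta$ & connection (or gradient) and Laplacian of $(\Sn,\sigma)$.\\
$\norm{\cdot}_p$, $\norm{\cdot}_{k,p}$ & norms of $L^p_\sigma(\Sn)$ and $W^{k,p}_\sigma(\Sn)$.\\
$\overline u$ & mean value of $u$ on $\Sn$.\\
$\ell_a$ & the function $x\mapsto\scal{a,x}$ on $\Sn$, for $a\in\R^{n+1}$.\\
$\lesssim$ & short for $\lesssim_{n,p,\delta}$.
\end{tabular}
\end{center}
Tensors carry the Hilbert--Schmidt norm. Recall that $\nabla\ell_a=a-\ell_a\,x$ and $\nabla^2\ell_a=-\ell_a\,\sigma$.

\section{Proof of the main theorem}

We translate $\Sigma$ so that $c=0$. Each ray from the origin meets $\Sigma$ once, and transversally, so $\psi(x)=\rho(x)\,x$ is a diffeomorphism of $\Sn$ onto $\Sigma$. We use it to regard quantities on $\Sigma$ as defined on $\Sn$. Set $W:=\sqrt{\rho^2+\abs{\nabla\rho}^2}$. From
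\begin{equation}\label{dpsi}
d\psi[\xi]=\rho\,\xi+\scal{\nabla\rho,\xi}\,x,\qquad \xi\in T_x\Sn,
\end{equation}
we read off
\begin{equation}\label{Formulas}
\psi^*g=\rho^2\sigma+d\rho\otimes d\rho,\qquad dV_g=\rho^{n-1}W\,dV_\sigma,\qquad \nu=\frac{\rho\,x-\nabla\rho}{W}.
\end{equation}
Our unknown is the tangent vector field on $\Sn$
\[
V:=\nu-\scal{\nu,x}\,x=-\frac{\nabla\rho}{W}.
\]
The three parts of the proof are the following propositions.

\begin{prop}\label{Balls}
There are $r,R>0$, depending only on $n,p,\delta$, such that $B_r\subset U\subset B_R$ whenever $\partial U$ is $\delta$-admissible and $U$ has barycentre $0$.
\end{prop}

\begin{prop}\label{Identity}
The field $V$ satisfies $\nabla V=h\Id+T$, where
\[
h=\frac{\rho H}{n}-\frac{\rho}{W},\qquad T=\rho\,(d\psi)^{-1}\circ\Adot\circ d\psi .
\]
Moreover $\tr T=0$ and $\abs T\le W\abs{\Adot}$.
\end{prop}

\begin{prop}\label{Korn}
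Let $V$ be any smooth tangent vector field on $\Sn$, and write $\nabla V=h\Id+T$ with $\tr T=0$. Then there is $a\in\R^{n+1}$ such that
\[
\norm{V-\nabla\ell_a}_{1,p}\lesssim_{n,p}\norm T_p .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $\varepsilon:=\norm{\Adot}_{L^p_g(\Sigma)}$. By Proposition \ref{Balls} and convexity, no tangent hyperplane of $\Sigma$ meets $B_r$. Hence $\rho^2/W=\scal{\psi,\nu}\ge r$, and so
\begin{equation}\label{Bounds}
r\le\rho\le W\le\frac{R^2}{r},\qquad \sqrt{1-\abs V^2}=\frac\rho W\ge\frac rR .
\end{equation}
In particular $dV_g$ and $dV_\sigma$ are comparable. Propositions \ref{Identity} and \ref{Korn} therefore give a vector $a$ with
\begin{equation}\label{UpToA}
\norm{V-\nabla\ell_a}_{1,p}\lesssim\varepsilon .
\end{equation}

We next bound $a$. In polar coordinates, $\int_U y\,dy=0$ reads $\int_{\Sn}\rho^{n+2}x\,dV_\sigma=0$. With the weight $m:=\rho^{n+1}W$ we have $(n+2)\,mV=-\nabla(\rho^{n+2})$, so
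\[
(n+2)\int_{\Sn}m\scal{V,\nabla\ell_a}\,dV_\sigma=\int_{\Sn}\rho^{n+2}\Delta\ell_a\,dV_\sigma=-n\int_{\Sn}\rho^{n+2}\ell_a\,dV_\sigma=0 .
\]
Since $1\lesssim m\lesssim1$ by \eqref{Bounds}, it follows that
\[
\abs a^2\lesssim\int_{\Sn}m\abs{\nabla\ell_a}^2\,dV_\sigma=\int_{\Sn}m\scal{\nabla\ell_a-V,\nabla\ell_a}\,dV_\sigma\lesssim\varepsilon\abs a .
\]
Thus $\abs a\lesssim\varepsilon$, and \eqref{UpToA} becomes
\begin{equation}\label{V}
\norm V_{1,p}\lesssim\varepsilon .
\end{equation}

Finally we return to $\rho$. We have $\nabla\rho=-\rho V/\sqrt{1-\abs V^2}$. Differentiating once and using \eqref{Bounds}, we get $\abs{\nabla\rho}+\abs{\nabla^2\rho}\lesssim\abs V+\abs{\nabla V}$ at every point. By \eqref{V} and the Poincar\'e inequality,
\[
\norm{\rho-\overline\rho}_{2,p}\lesssim\varepsilon .
\]
The area condition says that $\rho^{n-1}W$ has mean value $1$. As $0\le W-\rho\le\abs{\nabla\rho}$,
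\[
\abs{\overline\rho-1}\le\abs{\overline\rho^{\,n}-1}\le\fint_{\Sn}\abs{\overline\rho^{\,n}-\rho^{n-1}W}\,dV_\sigma\lesssim\norm{\rho-\overline\rho}_{1,p}\lesssim\varepsilon .
\]
Hence $\norm{\rho-1}_{2,p}\lesssim\varepsilon$. This proves the theorem, because $\psi-\id=(\rho-1)\,x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By \eqref{Formulas} and \eqref{Bounds}, $\norm{\psi^*g-\sigma}_{1,p}\lesssim\norm{\rho-1}_{2,p}\lesssim\varepsilon$. By Proposition \ref{Identity}, $H/n=h/\rho+1/W$ and $\abs h\le\abs{\nabla V}$. Therefore $\abs{A-\Id}\lesssim\abs{\Adot}+\abs{\nabla V}+\abs{\rho-1}+\abs{\nabla\rho}$, and each term on the right has $L^p$ norm $\lesssim\varepsilon$.
\end{proof}

\section{Proofs of the propositions}

\subsection{Proof of Proposition \ref{Balls}}
The width of a set in the direction of a unit vector $e$ is the oscillation $w(e)$ of $\scal{\cdot,e}$ on that set. We need a classical property of the barycentre \cite[\S34]{BF}, whose proof we recall.

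\begin{lemma}\label{Centroid}
Let $K\subset\R^d$ be bounded, open and convex, with barycentre $0$ and least width $w$. Then $B_{w/(d+1)}\subset K$.
\end{lemma}

\begin{proof}
Given a unit vector $e$, let $y$ minimise $\scal{\cdot,e}$ on $\overline K$. The function $\scal{\cdot-y,e}$ is at most $w(e)$ on $K$ and is $1$-homogeneous about $y$. Integration in polar coordinates about $y$ shows that its mean over $K$, which is $-\scal{y,e}$, is at most $\frac d{d+1}w(e)$. Hence $\sup_K\scal{\cdot,e}=w(e)+\scal{y,e}\ge w/(d+1)$ for every $e$, and the claim follows by convexity.
\end{proof}

We shall also use twice that any orthogonal projection of $U$ onto a hyperplane has measure at most $\Vol_n(\Sigma)$, since it is contained in a $1$-Lipschitz image of $\Sigma$.

\begin{proof}[Proof of Proposition \ref{Balls}]
All integrals in this proof are taken over $\Sigma$ with respect to $dV_g$. Put $q:=\min\{p,n\}>1$ and $M:=\int H$.

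By convexity $A\ge0$, so the least principal curvature $\kappa$ satisfies $0\le\kappa^n\le\det A$. Also $H/n\le\kappa+\abs{\Adot}$, because $\kappa-H/n$ is an eigenvalue of $\Adot$. The Gauss map has degree one, so $\int\det A=\Vol_n(\Sn)$. H\"older's inequality now gives
\begin{equation}\label{Hq}
\norm H_{L^q_g(\Sigma)}\lesssim1 .
\end{equation}

Let $X$ be the position vector. For a unit vector $e$, write $X_e=\scal{X,e}$, $\nu_e=\scal{\nu,e}$ and $e^\top=e-\nu_e\nu$, and let $w(e)$ be the width of $U$. Since $0\in U$, we have $\abs{X_e}\le w(e)$. On $\Sigma$, the gradients of $X_e$ and $\nu_e$ are $e^\top$ and $Ae^\top$, and $\divv_ge^\top=-H\nu_e$. The divergence theorem, applied to $X_e\,e^\top$ and to $\nu_e\,e^\top$, yields
\begin{align}
\int\abs{e^\top}^2&=\int H\nu_eX_e\le w(e)\,M,\label{First}\\
\int H\nu_e^2&=\int\scal{Ae^\top,e^\top}\le\int H\abs{e^\top}^2 .\label{Second}
\end{align}
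We use $1=\nu_e^2+\abs{e^\top}^2$ and \eqref{Second}, then H\"older's inequality with $\abs{e^\top}\le1$, and then \eqref{First}:
\[
M\le2\int H\abs{e^\top}^2\le2\,\norm H_{L^q_g(\Sigma)}\,\bigl(w(e)\,M\bigr)^{1-\frac1q}.
\]
By \eqref{Hq} this means that
\begin{equation}\label{Width}
M\lesssim w(e)^{q-1}\qquad\text{for every unit vector }e .
\end{equation}

Let $e_1$ be a direction of least width, and let $e_2$ be a direction of least width among those orthogonal to $e_1$. By Lemma \ref{Centroid}, the projection of $U$ onto $e_1^\perp$ contains an $n$-dimensional ball of radius $w(e_2)/(n+1)$. Hence $w(e_1)\le w(e_2)\lesssim1$. Since $\abs{e_1^\top}^2+\abs{e_2^\top}^2=2-\nu_{e_1}^2-\nu_{e_2}^2\ge1$, inequalities \eqref{First} and \eqref{Width} give
\[
\Vol_n(\Sn)=\Vol_n(\Sigma)\le\bigl(w(e_1)+w(e_2)\bigr)M\lesssim w(e_1)^{q-1}.
\]
So the least width of $U$ is bounded from below, and Lemma \ref{Centroid} gives $B_r\subset U$ with $r=r(n,p,\delta)>0$.

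For the outer ball, take $y\in U\setminus\{0\}$ and a hyperplane $\Pi$ through $0$ and $y$. The projection of $U$ onto $\Pi$ contains the cone with vertex $y$ over the $(n-1)$-dimensional ball $B_r\cap\Pi\cap y^\perp$. Therefore $r^{n-1}\abs y\lesssim\Vol_n(\Sigma)$, which bounds $\abs y$.
\end{proof}

\subsection{Proof of Proposition \ref{Identity}}
\begin{proof}
Fix $x\in\Sn$ and let $P$ be the orthogonal projection of $\R^{n+1}$ onto $T_x\Sn$. By \eqref{dpsi}, $P\circ d\psi=\rho\Id$, and the operator norm of $d\psi$ is at most $W$. We differentiate $V=\nu-(\rho/W)\,x$ as a map into $\R^{n+1}$ and project. Since $Px=0$, we obtain
\[
\nabla V=P\circ A\circ d\psi-\frac\rho W\Id=\Bigl(\frac{\rho H}n-\frac\rho W\Bigr)\Id+P\circ\Adot\circ d\psi .
\]
The last term has norm at most $W\abs{\Adot}$. It equals $\rho\,(d\psi)^{-1}\circ\Adot\circ d\psi$, because $P=\rho\,(d\psi)^{-1}$ on $T_{\psi(x)}\Sigma$. In particular it is traceless.
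\end{proof}

\subsection{Proof of Proposition \ref{Korn}}
Let $p'=p/(p-1)$. We use the Calder\'on--Zygmund estimate on the sphere, the standard global form of \cite[Theorem 9.11]{GT}: for each $\varphi\in C^\infty(\Sn)$ there is $u\in C^\infty(\Sn)$ with
\begin{equation}\label{CZ}
\Delta u=\varphi-\overline\varphi,\qquad\norm u_{2,p'}\lesssim_{n,p}\norm\varphi_{p'} .
\end{equation}
The idea is to show that the map $Z:=V-h\,x\colon\Sn\to\R^{n+1}$ is almost constant. For the field of Proposition \ref{Identity} this map is $\nu-\frac Hn\psi$, the one whose constancy proves the classical umbilical theorem.

\begin{proof}
In indices, $\nabla_jV^i=h\,\delta^i_j+T^i_j$ and $\nabla_iV^i=nh$. Inserting this into the Ricci identity $\nabla_i\nabla_jV^i=\nabla_j\nabla_iV^i+(n-1)V_j$ of the sphere, we find
\[
\nabla_iT^i_j=(n-1)\,(\nabla_jh+V_j).
\]
Fix a unit vector $e$, and put $\ell:=\ell_e$ and $z:=\scal{Z,e}=V^i\nabla_i\ell-h\ell$. Since $\nabla^2\ell=-\ell\sigma$,
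\[
\nabla_jz=T^i_j\,\nabla_i\ell-\ell\,(V_j+\nabla_jh)=T^i_j\,\nabla_i\ell-\frac{\ell}{n-1}\,\nabla_iT^i_j .
\]
Given $\varphi\in C^\infty(\Sn)$, take $u$ as in \eqref{CZ} and integrate by parts twice:
\begin{align*}
\int_{\Sn}(z-\overline z)\,\varphi\,dV_\sigma&=\int_{\Sn}z\,\Delta u\,dV_\sigma=-\int_{\Sn}\nabla_jz\,\nabla^ju\,dV_\sigma\\
&=-\int_{\Sn}T^i_j\Bigl(\nabla_i\ell\,\nabla^ju+\frac1{n-1}\nabla_i\bigl(\ell\,\nabla^ju\bigr)\Bigr)dV_\sigma
\lesssim_{n,p}\norm T_p\norm\varphi_{p'} .
\end{align*}
By duality, $\norm{z-\overline z}_p\lesssim_{n,p}\norm T_p$. Letting $e$ run through a basis and setting $a:=\overline Z$, we get $\norm{Z-a}_p\lesssim_{n,p}\norm T_p$. The splitting of $Z-a$ into its tangential and normal parts is
\[
Z-a=(V-\nabla\ell_a)-(h+\ell_a)\,x ,
\]
so $\norm{V-\nabla\ell_a}_p+\norm{h+\ell_a}_p\lesssim_{n,p}\norm T_p$. Since $\nabla(V-\nabla\ell_a)=(h+\ell_a)\Id+T$, the proposition follows.
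\end{proof}

\end{document}
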